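# Coarse separation of amenable groups, groups with a law, and Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bensaid, Genevois and Tessera proved that certain symmetric spaces, buildings and horocyclic products cannot be coarsely separated by families of subexponential growth. We prove the same for every finitely generated amenable group of exponential growth, and for every finitely generated group of exponential growth that satisfies a law. We also determine exactly which connected Lie groups have this property.

## 1. Introduction

All graphs are connected and of bounded degree. We write $\beta_X(r)=\sup_x|B(x,r)|$, and $S^{+L}$ for the $L$-neighbourhood of $S$.

Following [BGT], a family $\mathcal S$ of subsets *coarsely separates* $X$ if there is $L$ such that, for every $D$, there is $S\in\mathcal S$ for which at least two components of $X\setminus S^{+L}$ contain points at distance $\ge D$ from $S$. The growth of the family is
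$$V_{\mathcal S}(r)=\sup_{S\in\mathcal S,\ s\in S}|S\cap B(s,r)|.$$
For a function $v\geq 1$ and $0<\alpha\le1$, put
$$\omega_\alpha(v)=\limsup_{r\to\infty}r^{-\alpha}\log v(r).$$
The family has *subexponential growth* if $\omega_1(V_{\mathcal S})=0$.

The graph $X$ belongs to $\mathfrak M_{exp}$ (resp. $\mathfrak M_d$) if every coarsely separating family satisfies $V_{\mathcal S}(r)\ge e^{cr}$ (resp. $V_{\mathcal S}(r)\ge cr^d$) for some $c>0$ and all large $r$. These classes are invariant under quasi-isometry, so they make sense for finitely generated groups and connected Lie groups.

### Previously known results

The main non-separation theorems of [BGT], Theorems 1.3 and 1.4, say that $\mathfrak M_{exp}$ contains the following spaces and their products with arbitrary graphs:

- symmetric spaces of non-compact type other than $\mathbb H^2_{\mathbb R}$;
- thick Euclidean buildings of rank $\geq 2$ with cocompact affine Weyl group, and Bourdon's buildings;
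- horocyclic products of two factors, each a regular tree of degree $\geq 3$ or a rank one symmetric space.

The last item covers lamplighters over $\mathbb Z$, solvable Baumslag–Solitar groups and SOL.

The same authors later characterised separation by subexponential families in terms of splittings, for hyperbolic groups [BGT2] and for right-angled Artin groups [BGT3]. I cite these two preprints from memory and do not use them.

In [BGT] they ask:

- whether all finitely generated amenable groups of exponential growth lie in $\mathfrak M_{exp}$ (Question 7.6);
- which connected Lie groups do (Question 7.7);
- whether $\mathfrak M_{exp}$ is stable under products (Question 7.1).

They conjecture a positive answer to the first question for elementary amenable groups, and suggest polycyclic groups as a first case. I know of no later solution of Question 7.7, or of Question 7.6 even for polycyclic groups.

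### New results

Let $G$ be a group with a finite symmetric generating set $\Sigma$, and let $B(r)$ be the ball of radius $r$ about $1$. For a subgroup $H$, not necessarily finitely generated, put
$$\gamma_H(r)=\min_{s\in\Sigma}|H\cap sHs^{-1}\cap B(r)|.$$
If $H$ is normal, this is its relative growth. In particular $\gamma_G=\beta_G$.

**Theorem A.** *Let $H\le G$ be amenable, and let $\mathcal S$ coarsely separate $G$. Then*
$$\omega_\alpha(V_{\mathcal S})\ \ge\ \tfrac1{60}\,\omega_\alpha(\gamma_H)\qquad\text{for all }0<\alpha\le 1 .$$
*In particular, an infinite finitely generated amenable group is coarsely separated by a family of subexponential growth if and only if the group itself has subexponential growth.*

For $H=G$ the inequality is optimal up to the universal constant, since $V_{\mathcal S}\le\beta_G$.

**Theorem B.** *Let $H\le G$ satisfy a non-trivial law, and let $\mathcal S$ coarsely separate $G$. There is $C$ such that*
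$$V_{\mathcal S}(Cr)\ \ge\ \frac{\sqrt{\gamma_H(r)}}{Cr}\qquad\text{for all }r\ge1 .$$
*Consequently $\mathfrak M_{exp}$ contains:*

1. *every finitely generated group of exponential growth that satisfies a law, in particular every finitely generated virtually solvable group that is not virtually nilpotent;*
2. *every wreath product $A\wr B$ of finitely generated groups with $A\neq 1$ and $B$ infinite;*
3. *$\mathrm{SL}_n(\mathbb Z)$ for $n\ge3$;*
4. *Thompson's group $F$.*

A Lie group is *triangulable* if it is connected and simply connected, and its Lie algebra has a complete flag of ideals. Every connected Lie group is quasi-isometric to a triangulable one [C, §6].

**Theorem C.** *Let $G$ be a non-compact connected Lie group, and $T$ a triangulable group quasi-isometric to $G$. Let $\mathfrak e$ be the intersection of the lower central series of the Lie algebra of $T$.*

- *If $\dim\mathfrak e\ge2$, then $G\in\mathfrak M_{exp}$.*
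- *If $\dim\mathfrak e\le1$, then $G$ is coarsely separated by a family of polynomial growth.*

This decides the question for every connected homogeneous Riemannian manifold. For a symmetric space of non-compact type, take the Iwasawa group $T=AN$. Then $\mathfrak e=\mathrm{Lie}(N)$, which has dimension one only for $\mathbb H^2_{\mathbb R}$. So the symmetric space theorem of [BGT] is a special case of Theorem C.

**Theorem D.** *Let $Z$ be an infinite graph in $\mathfrak M_{exp}$ (resp. $\mathfrak M_d$). Then $Z\times Y$ lies in the same class for every graph $Y$.*

**Scope.** Theorem C answers Question 7.7, and Theorem D answers Question 7.1 for graphs. Theorem B answers Question 7.6 for all virtually solvable groups.

Theorem A answers Question 7.6 for all amenable groups in the form "no separating family has subexponential growth", which is the form needed for the Embedding Theorem (see §8). It gives an exponential lower bound along a sequence of radii, whereas $\mathfrak M_{exp}$ literally requires all large radii. I do not prove that stronger form for general amenable groups. I also add nothing to the results of [BGT] on buildings.

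## 2. Colourings

A *colouring* of a graph $X$ is a map $f:X\to\{0,1\}$. Its boundary $\partial f$ is the set of vertices having a neighbour of the other colour.

We call $f$ *$n$-deep* if each colour class contains a ball of radius $n$. Given a non-decreasing function $W$, we call $f$ *$W$-thin* if $|\partial f\cap B(x,R)|\le W(R)$ for all $x$ and $R$.

For any $Y\subset X$ we have
$$|Y^{+k}\cap B(x,R)|\le\beta_X(k)\,|Y\cap B(x,R+k)|.\tag{1}$$

**Lemma 1.**

(a) *If $\mathcal S$ coarsely separates $X$, there is $C$ such that, with*
$$W(R)=C\,V_{\mathcal S}(2R+C),$$
*there are $n$-deep $W$-thin colourings for all $n$.*

(b) *If $f_n$ is $n$-deep for each $n$, then $\{\partial f_n\}$ coarsely separates $X$. In particular, every infinite graph has a coarsely separating family, and its growth is at most $\beta_X$.*

*Proof.* (a) Choose $S\in\mathcal S$ and two components of $X\setminus S^{+L}$ containing points at distance $\ge n+L+1$ from $S$. The indicator function $f$ of one of them is $n$-deep, and $\partial f\subset S^{+(L+1)}$. Any ball of radius $R$ meets $S$ in at most $V_{\mathcal S}(2R)$ points, so (1) gives the claim.

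(b) The centres of the two monochromatic $n$-balls are at distance $\ge n$ from $\partial f_n$. They lie in different components of $X\setminus\partial f_n$. For the last assertion, let $f_n$ be the indicator function of an $n$-ball. ∎

## 3. Splits and words

In §§3–5, the family $\mathcal S$ coarsely separates $G$, the function $W$ is given by Lemma 1(a), and $H$ is a subgroup of $G$.

An *$(r,M)$-split* consists of a $W$-thin colouring $f$ of $G$ and sets $P,Q\subset H\cap B(r)$ such that
$$|P|=|Q|=M\geq 1,\qquad f|_P=0,\qquad f|_Q=1.$$
The next lemma is a variant of the argument with persistent families in [BGT].

**Lemma 2.** *Let $r\ge3$ be an integer and $\gamma=\gamma_H(r-2)$. If $W(r)\le\gamma/2$, then there is an $(r,\lceil\gamma/4\rceil)$-split.*

*Proof.* Let $f$ be $r$-deep and $W$-thin, and put $U=H\cap B(r)$. It suffices to find $x$ such that $xU$ contains at least $\gamma/4$ points of each colour, since $g\mapsto f(xg)$ is again $W$-thin.

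Suppose there is no such $x$. Since $|U|\ge\gamma$, for each $x$ there is a unique colour $c(x)$ such that fewer than $\gamma/4$ points of $xU$ have the other colour.

Fix $x\in G$ and $s\in\Sigma$. Let $u$ range over $H\cap sHs^{-1}\cap B(r-2)$, a set of at least $\gamma$ elements. Then $xu\in xU$ and $xus=xs(s^{-1}us)\in xsU$. Therefore:

- $f(xu)\ne c(x)$ for fewer than $\gamma/4$ values of $u$;
- $f(xus)\ne c(xs)$ for fewer than $\gamma/4$ values of $u$;
- $f(xu)\ne f(xus)$ for at most $W(r)\le\gamma/2$ values of $u$.

Some $u$ avoids all three cases, so $c(x)=c(xs)$. Thus $c$ is constant. But $c$ takes different values at the centres of the two monochromatic $r$-balls, a contradiction. ∎

Fix an $(r,M)$-split. For $g\in B(k)$ we have
$$|\{z\in B(R): f(z)\ne f(zg)\}|\le k\,W(R+k).\tag{2}$$
Indeed, write $g=s_1\cdots s_j$ with $s_i\in\Sigma$ and $j\le k$. If $f(z)\ne f(zg)$, then $zs_1\cdots s_i\in\partial f\cap B(R+k)$ for some $0\le i<j$. This point and $i$ determine $z$. This is the translation argument of Coulhon and Saloff-Coste [CS].

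For $g\in G$ put
$$D(g)=\{a\in P\cup Q: f(ag)\ne f(a)\}.$$
By (2),
$$|D(g)|\le 2\ell r\,W((2\ell+1)r)\qquad\text{for }g\in B(2\ell r).\tag{3}$$

A *letter* is a pair $\lambda=(a,b)\in(P\times Q)\cup(Q\times P)$. There are $N=2M^2$ letters. The *value* of $\lambda$ is
$$u(\lambda)=a^{-1}b\in H\cap B(2r).$$
The reversed letter $(b,a)$ has the inverse value. Since $f(a)\ne f(b)$, we have
$$a\in D(u(\lambda)),\qquad\text{and}\qquad a\notin D(u(\lambda)g)\iff b\in D(g).\tag{4}$$

A *word* is a finite sequence $\lambda_1\cdots\lambda_n$ of letters. We write $\lambda_i=(a_i,b_i)$ and $u_i=u(\lambda_i)$. The value of the word is $u_1\cdots u_n$. Subwords are always contiguous.

Geometrically, each letter is a step across a translate of $\partial f$. The condition $a_1\in D(u_1\cdots u_n)$ says that the path ends on the far side of the translate crossed by its first step. We show that, if $W$ is small, many words never cross back, so they behave like reduced words in a free group.

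## 4. Amenable groups

**Proposition 3.** *Suppose that $H$ is amenable and that there is an $(r,M)$-split with $M\ge10^{40}$. Then*
$$2r\,W(3\ell r)>M^{\ell/10}\quad\text{for some integer }\ell\ge1 .$$

*Proof.* Put $K=M^{1/10}\ge10^4$. Suppose, for a contradiction, that
$$2r\,W(3\ell r)\le K^\ell\qquad\text{for all }\ell\ge1.\tag{5}$$

Call a non-empty word of value $g$ *sound* if
$$a_1\in D(g)\quad\text{and}\quad|D(g)|\le K^5 .$$
Call a word *admissible* if all its non-empty subwords are sound. The empty word is admissible. Call a non-empty word an *obstruction* if it is not sound but all its proper non-empty subwords are sound.

**Step 1. At most $(K^{-5}N)^n$ admissible words of length $n$ have any given value $g$.**

This is clear for $n=0$. Let $n\geq 1$, and suppose that such a word exists. Then $|D(g)|\le K^5$, and every such word has $a_1\in D(g)$. So there are at most $K^5M\le K^{-5}N$ choices for the first letter. The rest of the word is admissible and has value $u_1^{-1}g$. The claim follows by induction.

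**Step 2. Obstructions are rare.**

Let $p_\ell N^\ell$ be the number of obstructions of length $\ell$. We claim that $p_1=0$ and
$$\sum_{\ell\ge2}4^{\ell-1}p_\ell\le\frac1{12}.\tag{6}$$

If a word of length at most $3$ has value $g$, then (3) and (5) give $|D(g)|\le3K^3\le K^5$. Such a word can therefore fail to be sound only if $a_1\notin D(g)$. By (4), $p_1=0$.

For $\ell\in\{2,3\}$, (4) shows that an obstruction satisfies $b_1\in D(u_2\cdots u_\ell)$. Given $\lambda_2,\dots,\lambda_\ell$, this leaves at most $K^5M$ choices for $\lambda_1$. Hence $p_2,p_3\le K^{-5}$.

Now consider an obstruction of length $\ell\ge4$, and put $g'=u_1\cdots u_{\ell-1}$. Its prefix of length $\ell-1$ is sound, the whole word is not, and the two have the same first letter. Therefore $D(g')\ne D(g'u_\ell)$. So there is $a\in P\cup Q$ with
$$f(ag')\ne f(ag'u_\ell),\qquad ag'\in B((2\ell-1)r).$$
We count the possibilities:

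- There are $N$ choices for $\lambda_\ell$ and $2M=2K^{10}$ choices for $a$.
- Given these, (2) and (5) leave at most $K^\ell$ choices for $g'$.
- Given $g'$, Step 1 leaves at most $(K^{-5}N)^{\ell-1}$ choices for the prefix, which is admissible.

Hence $p_\ell\le2K^{10}K^{\ell}K^{-5(\ell-1)}=2K^{15-4\ell}$. The sum in (6) is therefore at most
$$20K^{-5}+\frac{128K^{-1}}{1-4K^{-4}}<\frac1{12}.$$

**Step 3. There is a finite non-empty set $\Phi\subset H$ such that, for every $x\in \Phi$, at least $N/3$ letters $\lambda$ satisfy $xu(\lambda)\in \Phi$.**

This is the usual passage from average degree to minimum degree. For finite $\Phi\subset H$, let $e(\Phi)$ be the number of pairs $(x,\lambda)$ with $x\in\Phi$ and $xu(\lambda)\in \Phi$. By Følner's criterion, some finite $\Phi$ satisfies
$$e(\Phi)>\tfrac23N|\Phi|.$$
Take such a set that is minimal under inclusion. It is non-empty because the inequality is strict.

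For $x\in \Phi$, let $d(x)$ be the number of letters with $xu(\lambda)\in \Phi$. The set of letters is closed under reversal, so deleting $x$ lowers $e$ by at most $2d(x)$. By minimality, $e(\Phi\setminus\{x\})\le\frac23N(|\Phi|-1)$. Hence $d(x)>N/3$.

**Step 4. Many admissible words stay in $\Phi$.**

We use an inductive count of Golod–Shafarevich type, in the form used by Rosenfeld [R]. Fix $x_0\in \Phi$. Let $c_n$ be the number of admissible words of length $n$ such that $x_0u_1\cdots u_i\in \Phi$ for all $i\le n$. Thus $c_0=1$. We prove by induction on $n$ that
$$c_{n+1}\ge\tfrac N4\,c_n.\tag{7}$$

By Step 3, the words counted by $c_n$ have in total at least $Nc_n/3$ one-letter extensions that stay in $\Phi$.

Suppose that such an extension is not admissible. Each of its unsound subwords is a suffix, and the shortest of these is an obstruction, of some length $2\le\ell\le n+1$. The part preceding this suffix is one of the words counted by $c_{n+1-\ell}$. By the induction hypothesis, $c_{n+1-\ell}\le(4/N)^{\ell-1}c_n$. Using (6), we get
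$$c_{n+1}\ \ge\ \frac N3c_n-\sum_{\ell=2}^{n+1}p_\ell N^\ell\Big(\frac4N\Big)^{\ell-1}c_n\ \ge\ \Big(\frac13-\frac1{12}\Big)Nc_n .$$
This proves (7).

**Conclusion.** Every word counted by $c_n$ has its value in $x_0^{-1}\Phi$. By Step 1 and (7),
$$(N/4)^n\le c_n\le|\Phi|\,(K^{-5}N)^n\qquad\text{for all }n.$$
This is impossible, since $K^5>4$. ∎

**Proof of Theorem A.** Suppose that the inequality fails. Choose positive real numbers $\eta,\delta$ with
$$\omega_\alpha(V_{\mathcal S})<\eta,\qquad 60\eta<\delta<\omega_\alpha(\gamma_H).$$
There is $C_1\ge1$ such that $W(R)\le C_1\exp(2\eta R^\alpha)$ for all $R$. There are also arbitrarily large integers $r$ with $\gamma_H(r-2)\ge4\exp(\delta r^\alpha)$.

For such an $r$, large enough, Lemma 2 gives an $(r,M)$-split with $M\ge\exp(\delta r^\alpha)\ge10^{40}$. Since $6\eta<\delta/10$, we may also assume that $2rC_1\exp(6\eta r^\alpha)\le M^{1/10}$. Then, for every $\ell\ge1$,
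$$2rW(3\ell r)\le2rC_1\exp(6\eta\ell r^\alpha)\le\big(2rC_1\exp(6\eta r^\alpha)\big)^\ell\le M^{\ell/10}.$$
This contradicts Proposition 3.

The last assertion of the theorem follows from the case $H=G$, $\alpha=1$, together with Lemma 1(b). ∎

## 5. Groups with a law

A law allows us to work at a single scale. The result is analogous to the theorem of Druţu and Sapir [DS] that laws obstruct cut points in asymptotic cones.

Suppose that $H$ satisfies a law given by a non-empty reduced word. Replace each variable $\xi$ by a product $\xi'\xi''\xi'''$ of three new variables. We obtain a law
$$\xi_{\nu(1)}^{\epsilon_1}\cdots\xi_{\nu(n)}^{\epsilon_n}=1\qquad(\epsilon_i=\pm1)$$
of $H$ in which
$$\nu(i)\ne\nu(j)\quad\text{whenever }1\le|i-j|\le2.\tag{8}$$

**Proposition 4.** *If there is an $(r,M)$-split, then $W((2n+1)r)\ge\sqrt M/(n^2r)$.*

*Proof.* Put $m=2nr\,W((2n+1)r)$. By (3), $|D(g)|\le m$ for all $g\in B(2nr)$. By (4), $m\ge1$.

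Assign independent, uniformly random letters to the variables. Let $\lambda_i$ be the letter assigned to $\xi_{\nu(i)}$, reversed if $\epsilon_i=-1$. Then $u_1\cdots u_n=1$. Each $a_i$ and each $b_i$ is uniformly distributed on the $2M$ points of $P\cup Q$.

Call an interval $[i,j]$ *good* if $a_i\in D(u_i\cdots u_j)$, and *bad* otherwise. One-point intervals are good by (4). The interval $[1,n]$ is bad because $D(1)=\emptyset$. So there is always a bad interval $[i,j]$, with $i<j$, that is minimal under inclusion. We show that a fixed interval $[i,j]$ is minimal bad with probability at most $m^2/(2M)$.

*Case $j=i+1$.* By (4), the event implies $b_i\in D(u_j)$. The letters $\lambda_i$ and $\lambda_j$ are independent by (8). So the probability is at most $m/(2M)$.

*Case $j\ge i+2$.* If $\nu(i+1)\ne\nu(j)$, put $t=i+1$. Otherwise $j\ge i+4$ by (8), and we put $t=i+2$. In both cases:

- $i<t<j$ and $\nu(t)\notin\{\nu(i),\nu(j)\}$;
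- $\nu(i),\dots,\nu(t-1)$ all belong to $\{\nu(i),\nu(j)\}$.

Condition on the letters assigned to $\xi_{\nu(i)}$ and $\xi_{\nu(j)}$. This fixes $u_j$ and $y=a_iu_i\cdots u_{t-1}$, while $a_t$ remains uniform. It also fixes the set
$$\Gamma=\{g\in B(2nr):\ yg\in B((2n-1)r),\ f(yg)\ne f(ygu_j)\},$$
and $|\Gamma|\le m$ by (2).

Suppose that $[i,j]$ is minimal bad. Since $[i,j-1]$ is good and $[i,j]$ is bad, we have $u_t\cdots u_{j-1}\in\Gamma$. Since $[t,j-1]$ is good, it follows that
$$a_t\in\bigcup_{g\in\Gamma}D(g).$$
This union is fixed by the conditioning and has at most $m^2$ elements. So the probability is at most $m^2/(2M)$.

Summing over the fewer than $n^2/2$ pairs $i<j$ gives $1\le n^2m^2/(4M)$, which is the claim. ∎

**Proof of Theorem B.** Let $r\ge3$ be an integer and $\gamma=\gamma_H(r-2)\geq 1$. Either $W(r)>\gamma/2$, or Lemma 2 and Proposition 4 apply. In both cases
$$W((2n+1)r)\ge\frac{\sqrt\gamma}{2n^2r}.$$
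The stated inequality follows from the definition of $W$.

Hence $G\in\mathfrak M_{exp}$ whenever, for some $\Sigma$, some subgroup $H$ with a law satisfies $\gamma_H(r)\ge e^{cr}$ for some $c>0$ and all large $r$. We check this in each of the four cases.

1. Take $H=G$. Virtually solvable groups satisfy a law. By the Milnor–Wolf theorem, the finitely generated ones have exponential growth unless they are virtually nilpotent.

2. Let $\Sigma$ be the union of generating sets of $A$ and $B$, and let $a\ne1$ be one of the generators of $A$. Take the abelian group $H=\bigoplus_B\langle a\rangle$. Each $H\cap sHs^{-1}$ contains $\bigoplus_{B\setminus\{1\}}\langle a\rangle$. Placing $1$ or $a$ at the non-initial vertices of a geodesic of length $k$ from $1$ in $B$ gives $2^k$ elements of this subgroup, each of length at most $3k$.

3. Let $H$ be the upper unitriangular group, which is nilpotent. Let $\Sigma$ consist of the elementary matrices $e_{i,i+1}$, signed permutation matrices of determinant one for the transpositions $(i,i+1)$, and their inverses. Since $n\ge3$, each $H\cap sHs^{-1}$ contains $e_{1n}$. The element $e_{1n}^k$ has word length $O(\log k)$ by [LMR].

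4. Realise $F$ on $\mathbb R$ with its standard generators. These are $x_0(t)=t+1$ and the map $x_1$ equal to $t$, $2t$ and $t+1$ on $(-\infty,0]$, $[0,1]$ and $[1,\infty)$ respectively. Choose $b\in F\setminus\{1\}$ supported in $[0,1]$, and put $b_k=x_0^kbx_0^{-k}$. The group $H=\langle b_k:k\in\mathbb Z\rangle$ is abelian, and each $H\cap sHs^{-1}$ contains $b_k$ for all $k\ge2$. The $2^{k-1}$ products of subsets of $\{b_2,\dots,b_k\}$ are distinct and have length $O(k)$. ∎

## 6. Parallel fibres

**Lemma 5.** *Let $X$ and $Z$ be graphs, with $Z$ infinite. Suppose we are given maps $\varphi_x:Z\to X$ for $x\in X$, a constant $C$ and a non-decreasing function $\rho$, such that:*

1. *$d(\varphi_x(z),\varphi_x(z'))\le\rho(d(z,z'))$, and each $\varphi_x$ is at most $C$-to-one;*
2. *$x\in\varphi_x(Z)$;*
3. *$\varphi_x(Z)\subset\varphi_{x'}(Z)^{+C}$ whenever $x$ and $x'$ are adjacent.*

*If $\mathcal S$ coarsely separates $X$, then there are a family $\mathcal T$ coarsely separating $Z$ and a constant $C'$ such that*
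$$V_{\mathcal T}(R)\le C'\,V_{\mathcal S}(2\rho(R)+C')\qquad\text{for all }R.$$

*Proof.* Let $f_n$ be $n$-deep $W$-thin colourings given by Lemma 1(a). For fixed $k$, consider the sets
$$\varphi_x^{-1}\big((\partial f_n)^{+k}\big),\qquad x\in X,\ n\ge1.\tag{9}$$
By (1), each meets every $R$-ball of $Z$ in at most $C\beta_X(k)W(\rho(R)+k)$ points. It therefore suffices to find $k$ and a coarsely separating family consisting of subsets of the sets (9).

Suppose first that, for every $D$, some colouring $f_n\circ\varphi_x$ is $D$-deep. The boundaries of these colourings coarsely separate $Z$ by Lemma 1(b). They are contained in the sets (9) with $k=\rho(1)$, so we are done.

Otherwise, fix $D$ such that no $f_n\circ\varphi_x$ is $D$-deep. Fix $n\ge\rho(D)$ and put $f=f_n$. Say that $x$ has *type $i$* if $f\circ\varphi_x$ equals $i$ on some $D$-ball of $Z$. No vertex has both types. By conditions 1 and 2, the centre of an $n$-ball of colour $i$ has type $i$, so both types occur. Since $X$ is connected, there are adjacent vertices $x,x'$ such that $x$ has type $0$ and $x'$ does not.

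Let $y\in\varphi_x(Z)$. As $x$ does not have type $1$, there is a point of colour $0$ within distance $\rho(D)$ of $y$. As $x'$ does not have type $0$, condition 3 gives a point of colour $1$ within distance $\rho(D)+C$ of $y$. Thus $y\in(\partial f)^{+k}$ for $k=\rho(D)+C$.

So one of the sets (9) is all of $Z$. Any coarsely separating family of $Z$ will then do, and one exists by Lemma 1(b). ∎

**Proof of Theorem D.** Apply Lemma 5 to $X=Z\times Y$, with $\varphi_{(z_0,y)}(z)=(z,y)$ and $\rho(R)=R$. ∎

## 7. Lie groups

The following fact is a special case of [BGT, Theorem 1.5]. We include a direct proof.

**Lemma 6.** $\mathbb Z^2\in\mathfrak M_1$.

*Proof.* Given a separating family, take $W$ as in Lemma 1(a). For $n\ge2$, let $f$ be a $W$-thin colouring with monochromatic $n\times n$ squares of both colours.

Suppose that every $n\times n$ square contains at most $n-2$ points of $\partial f$. Then each square has at least two rows and at least two columns that miss $\partial f$. Every row meets every column, so all these rows and columns have one common colour, which we assign to the square. Two squares differing by a unit translation share such a row or column. Hence all squares are assigned the same colour, a contradiction.

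So $W(2n)\ge n-1$ for all $n\geq 2$, and the lemma follows. ∎

Let $T$ and $\mathfrak e$ be as in Theorem C, and let $\mathfrak t$ be the Lie algebra of $T$. Connected Lie subgroups of $T$ are closed and simply connected. The subgroup $E$ with Lie algebra $\mathfrak e$ is normal and nilpotent, and is called the *exponential radical*.

We use the theorem of Guivarc'h [G] and Osin [O] (see also [C, §6]) that $E$ is strictly exponentially distorted. In particular, for left-invariant Riemannian metrics on $T$ and $E$, there is $C$ such that
$$d_T(1,g)\le C\log(2+d_E(1,g))\qquad\text{for all }g\in E.\tag{10}$$
The idea of exploiting exponential distortion comes from the horosphere argument for rank one spaces in [BGT].

**Proof of Theorem C.** Let $X$ be a maximal $1$-separated subset of $T$, with edges between points at distance $\le3$. This is a graph quasi-isometric to $T$. Let $\pi:T\to X$ be a nearest point map.

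*Case $\dim\mathfrak e\ge2$.* Intersecting a complete flag of ideals with $\mathfrak e$ gives a two-dimensional ideal of $\mathfrak t$ contained in $\mathfrak e$. It is nilpotent, hence abelian. So $T$ has a closed normal subgroup $A\cong\mathbb R^2$ contained in $E$. Fix a lattice $Z\cong\mathbb Z^2$ in $A$, with its standard graph structure, and put
$$\varphi_x(z)=\pi(xz).$$
We check the three hypotheses of Lemma 5.

1. By (10), we may take $\rho(R)=C_1\log(2+R)$ for some $C_1$. If $\varphi_x(z)=\varphi_x(z')$, then $d_T(1,z^{-1}z')\le2$. Only finitely many elements of $Z$ lie in that ball, so the fibres are uniformly bounded.
2. We have $\varphi_x(1)=x$.
3. Let $x'=xg$ with $d_T(1,g)\le3$. The point $xz$ is within distance $3$ of $xzg=x'(g^{-1}zg)\in x'A$. Moreover, $x'A$ lies in a uniformly bounded neighbourhood of $x'Z$.

By Lemmas 5 and 6, for each coarsely separating family $\mathcal S$ there are $c,C_2>0$ such that $V_{\mathcal S}(C_2\log R)\ge cR$ for all large $R$. Hence $X\in\mathfrak M_{exp}$.

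*Case $\dim\mathfrak e=0$.* Here $T$ is nilpotent and non-compact, so $X$ is infinite and has polynomial growth. Apply Lemma 1(b).

*Case $\dim\mathfrak e=1$.* Since $[\mathfrak t,\mathfrak e]=\mathfrak e$, some $\operatorname{ad}\xi$ is non-zero on $\mathfrak e$. It is nilpotent on $\mathfrak t/\mathfrak e$. Its generalised kernel is therefore a subalgebra complementary to $\mathfrak e$. Thus $T=E\rtimes J$, with $E\cong\mathbb R$ and $J\cong T/E$ nilpotent. The subgroup $J$ is a retract of $T$, so it is undistorted.

Write each element of $T$ uniquely as $je$ with $j\in J$ and $e\in E$, and put $\tau(je)=e\in\mathbb R$. The map $\tau$ is continuous and invariant under left multiplication by $J$, and its zero set is $J$. Colour $x\in X$ by $f(x)=1$ if $\tau(x)>0$, and by $f(x)=0$ otherwise.

The boundary $\partial f$ lies within $d_T$-distance $3$ of $J$. Since $J$ is nilpotent and undistorted, $\partial f$ has polynomial growth.

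For each $R$, the function $\tau$ is bounded on the $R$-neighbourhood $J\cdot B_T(1,R)$ of $J$. Large positive and large negative elements of $E$ are therefore the centres of arbitrarily large balls missing $J$. On each such ball $\tau$ has constant sign. So $f$ is $n$-deep for every $n$, and $\{\partial f\}$ coarsely separates $X$ by Lemma 1(b). ∎

## 8. Application to wreath products

For amenable groups and groups with a law, the non-separation hypothesis in [BGT, Corollary 1.8] can now be removed.

**Corollary 7.** *Let $G$ be a finitely presented group of exponential growth that is amenable or satisfies a law. Let $A$ and $B$ be finitely generated groups, with $A$ of subexponential growth. Then the image of every coarse embedding $\psi:G\to A\wr B$ lies in a bounded neighbourhood of a coset of $B$.*

*Proof.* Let $\mathcal B_k$ be the family of sets
$$\{(h,x):x\in I,\ h\in cA^{(I)}\},\qquad I\subset B,\ |I|\le k,\ c\in A^{(B)}.$$
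Suppose that the conclusion fails. By the Embedding Theorem [BGT, Theorem 6.1], for some $k$ the image $\psi(G)$ either lies in a bounded neighbourhood of a member of $\mathcal B_k$, or is coarsely separated by $\mathcal B_k$.

We have $V_{\mathcal B_k}(r)\le k\beta_A(r)^k$, and $\psi$ is Lipschitz with uniformly finite fibres. So for each $L$, the family $\{\psi^{-1}(S^{+L}):S\in\mathcal B_k\}$ has subexponential growth.

In the first case, $G$ itself belongs to such a family, which contradicts its exponential growth. In the second case, such a family coarsely separates $G$, which contradicts Theorem A or Theorem B. ∎
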